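# Parameter-free n-body self-consistent theory of random linear dielectric composites: error bounds and convergence of the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of self-consistent theories is constructed for the effective permittivity of a binary medium made of independent cells. The $n$th theory retains the joint fluctuations of any $n$ cells, at any distances, and has no adjustable parameter. Its first member is the Bruggeman–Landauer scheme. Each member is proved to have a unique physical solution, analytic in the contrast. This solution is exact to order $n$ in both volume fractions and to order $2n+1$ in the contrast, and its error decreases exponentially with $n$. At high contrast, the error amounts to a shift of the volume fraction of order $\ln(\text{contrast})/n$. Convergence persists for insulating and superconducting phases. On bond and site networks in any dimension $d\ge2$, each theory has a single percolation threshold, and these thresholds converge to the exact one.

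## I. INTRODUCTION

The Bruggeman–Landauer (BL) formula [1] is the standard estimate of the effective permittivity $\varepsilon_e$ of a symmetric binary medium. On a bond network it is exact to first order in the volume fraction of either phase, and to third order in the contrast [2]. Its threshold, however, is $1/d$, whatever the true threshold $p_c$.

Pellegrini and Willot [3] added two-body interactions to this scheme and obtained good fits to simulations. Their theory has four free parameters, and its second-order term in the volume fractions depends on them. A continuous real solution exists only in a parameter domain that is not known. The threshold is fitted for $d=3$ and stays at $1/2$ for $d=2$, which excludes site percolation.

Other corrections embed a small cluster in the effective medium [4], add a renormalization step [5], or resum a field theory [6]. A three-point self-consistent formula was recently tested by Skolnick and Torquato [7], and the failure of the single-bond scheme on site-disordered networks was re-examined in [8]. Several of these methods give good thresholds, but we know of none whose thresholds are proved to converge to $p_c$. Rigorous results on cluster expansions [9] and on self-consistent embedding of large samples [10] assume bounded contrast.

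The closest antecedents of our construction come from alloy theory, where naive cluster extensions of the coherent-potential approximation lose analyticity [11]. The traveling-cluster approximation [12] restores it by truncating Mookerjee's augmented space [13] and closing the truncation self-consistently. We borrow that idea. The same expansion of the disorder is used in homogenization [14], and truncation by degree has been used to bound diffusivities of particle systems [15]. Our closure is a single scalar medium, which makes the self-consistency condition variational and allows it to be controlled up to infinite contrast.

The resulting estimates $m_1,m_2,\dots$ of $\varepsilon_e$ have the following properties, $f$ being the volume fraction of phase 2.

1. Each $m_n$ is unique, smooth in $f$, and analytic in the contrast off the negative real axis.
2. With $\Lambda=\langle\varepsilon\rangle\langle1/\varepsilon\rangle$,
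$$\Big|\ln\frac{m_n}{\varepsilon_e}\Big|\le(\Lambda-1)\Big(\frac{\sqrt\Lambda-1}{\sqrt\Lambda+1}\Big)^{n}.\tag{1.1}$$
3. At high contrast, $m_n$ is exact up to a shift of $f$ of order $\ln(\varepsilon_2/\varepsilon_1)/n$. At infinite contrast it still converges to $\varepsilon_e$.
4. On bond and site networks, the threshold of $m_n$ is $f_n=1/(1+\kappa_n^{1/n})$, where $\kappa_n$ is an electrostatic constant of the lattice, and $f_n\to p_c$.

To our knowledge, properties 2–4 are new. Section II defines the models. Section III sets up the truncation and compares media of different volume fractions. Section IV states the self-consistency condition and proves the four properties, two technical steps being left to the appendices. Section V discusses their scope.

## II. CELL MODELS

### A. Preliminary remarks

The medium is a periodic arrangement of cells $c$ in dimension $d\ge2$. Independently of the others, each cell has permittivity $\varepsilon_2$ with probability $f\in(0,1)$, and $\varepsilon_1$ otherwise. Unless stated otherwise, $0<\varepsilon_1\le\varepsilon_2$. We treat four models:

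- the *bond network*, whose cells are the bonds of $\mathbb Z^d$;
- the *site network*, whose cells are the sites of $\mathbb Z^d$, each with its $2d$ half-bonds;
- the *random checkerboard*, whose cells are the unit cubes of $\mathbb R^d$;
- the *pixel array* of [3], where each cell carries one vector and gradients are defined by the Fourier projector $\mathbf k\mathbf k/k^2$ on the Brillouin zone.

The field $E(c)$ in a cell is an element of a real Hilbert space. We write $\Gamma$ for the orthogonal projector on square-summable gradients.

Let $\mathcal H$ be the space of statistically homogeneous fields of finite mean square, with scalar product $(\cdot,\cdot)$ averaged over the disorder and over one period. It splits orthogonally as $\mathcal U\oplus\mathcal E\oplus\mathcal J$: uniform fields, gradients of zero mean, and divergence-free fields of zero mean. Cubic symmetry makes all effective tensors below scalar. With $e$ a unit uniform field along an axis, the classical variational principles [16] are
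$$\varepsilon_e=\min_{E\in e+\mathcal E}(E,\varepsilon E),\qquad \frac1{\varepsilon_e}=\min_{J\in e+\mathcal J}(J,\varepsilon^{-1}J).\tag{2.1}$$
Deviations from the BL theory were measured in [3] by the effective depolarization coefficient
$$\ell_e=\frac{\varepsilon_e(\langle\varepsilon\rangle-\varepsilon_e)}{(\varepsilon_e-\varepsilon_1)(\varepsilon_2-\varepsilon_e)}.\tag{2.2}$$

### B. Infinite contrast

The superconducting and insulating limits are
$$S(f)=\lim_{\varepsilon_2\to\infty}\varepsilon_e\big|_{\varepsilon_1=1},\qquad \sigma(f)=\lim_{\varepsilon_1\to0}\varepsilon_e\big|_{\varepsilon_2=1}.\tag{2.3}$$
By (2.1) and weak compactness, $S$ is the minimum of $\|E\|^2$ over fields $E\in e+\mathcal E$ that vanish in phase 2. Likewise, $1/\sigma$ is the minimum of $\|J\|^2$ over currents $J\in e+\mathcal J$ that vanish in phase 1. An empty minimum is infinite.

For the two networks, let $p_c$ be the bond or site percolation threshold. We shall use the known facts
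$$S(f)<\infty\ \text{ for } f<p_c,\qquad \sigma(f)>0\ \text{ for } f>p_c.\tag{2.4}$$

For the first, take as potential on each cluster the mean of the applied potential over that cluster. Then $S\le C(1+\langle D^2\rangle)$, where $D$ is the cluster diameter, whose tail is exponential below $p_c$ [17].

For the second, recall that above $p_c$ a cube of side $L$ is crossed by at least $C_0L^{d-1}$ edge-disjoint open paths, with probability tending to one [18]. Take $E=e+\nabla\phi$ with $\phi$ bounded and homogeneous; such fields are dense in $e+\mathcal E$. The potential drop along each path is $L+O(1)$, and the total length of the paths is $O(L^d)$. The Cauchy–Schwarz inequality then bounds the energy per unit volume below by a positive constant independent of $\phi$ (cf. [19]).

## III. THEORY

### A. Expansion over sets of cells

Put $x=f/(1-f)$. Let $\xi_c=1/\sqrt x$ if cell $c$ is of phase 2, and $\xi_c=-\sqrt x$ otherwise. The products $\xi_X=\prod_{c\in X}\xi_c$ over finite sets $X$ of cells form an orthonormal basis of functions of the disorder. Hence
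$$E(c)=\sum_X E_X(c)\,\xi_X,\tag{3.1}$$
with nonrandom, translation-covariant coefficients. We call $|X|$ the *level* of $E_X$.

By homogeneity, the terms $X\ne\emptyset$ of $\|E\|^2$ can be summed over translation classes of $X$ and over all cells $c$. The gradient acts only on the cell index. Therefore $E\in\mathcal E$ if and only if $E_\emptyset$ is the gradient of a periodic potential and every other $E_X$ is a square-summable gradient.

Two consequences are used throughout. The spaces $\mathcal E$ and $\mathcal J$ are orthogonal sums of their levels, while $\mathcal U$ lies in level 0. Moreover, *as spaces of coefficients, they do not depend on $f$.*

For $k\ge0$, collect the coefficients into
$$a_k=\{E_X(c)\},\qquad b_k=\{E_{X\cup c}(c)\},\qquad |X|=k,\quad c\notin X.\tag{3.2}$$
Level 0 consists of $a_0$, and level $k\ge1$ of $b_{k-1}$ and $a_k$. The permittivity of cell $c$ involves $\xi_c$ only. Thus $(E,\varepsilon E)=\sum_k w(a_k,b_k)$, where
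$$\begin{aligned}w(a,b)&=(1-f)\varepsilon_1\|a-\sqrt x\,b\|^2+f\varepsilon_2\|a+b/\sqrt x\|^2\\&=\varepsilon_A\|a\|^2+2\beta(a,b)+\tilde\varepsilon\|b\|^2,\end{aligned}\tag{3.3}$$
with
$$\varepsilon_A=\langle\varepsilon\rangle,\qquad\tilde\varepsilon=f\varepsilon_1+(1-f)\varepsilon_2,\qquad\beta=\sqrt{f(1-f)}\,(\varepsilon_2-\varepsilon_1).$$
One has $\varepsilon_A\tilde\varepsilon-\beta^2=\varepsilon_1\varepsilon_2$. Setting $\varepsilon_H=\langle1/\varepsilon\rangle^{-1}=\varepsilon_1\varepsilon_2/\tilde\varepsilon$, we get
$$\min_b w(a,b)=\varepsilon_H\|a\|^2,\qquad w(a,0)=\varepsilon_A\|a\|^2.\tag{3.4}$$
We write $w'$ for the form (3.3) with $\varepsilon_i$ replaced by $1/\varepsilon_i$.

### B. Truncation and terminal medium

Fix $n\ge1$. Let $\mathcal H_n=\mathcal U\oplus\mathcal E_n\oplus\mathcal J_n$ be the part of $\mathcal H$ of level at most $n$. Its coordinates are the pairs $(a_k,b_k)$ with $k<n$, and the unpaired component $a_n$.

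We keep the exact permittivity on the pairs and assign a *terminal permittivity* $m>0$ to $a_n$. In words, once the fluctuations of $n$ cells are being followed, any further cell is replaced by the medium $m$.

Let $W_n=\sum_{k<n}w(a_k,b_k)$, and let $W_n'$ be the same sum with $w'$. The effective permittivity of the truncated problem obeys the analogues of (2.1):
$$F_n(m)=\min_{E\in e+\mathcal E_n}\big[W_n(E)+m\|a_n\|^2\big],\tag{3.5a}$$
$$\frac1{F_n(m)}=\min_{J\in e+\mathcal J_n}\big[W_n'(J)+\|a_n\|^2/m\big].\tag{3.5b}$$

Deleting the levels above $n$ maps $e+\mathcal E$ into $e+\mathcal E_n$, and similarly for currents. We call this operation *truncation*. By (3.4), the choice $m=\varepsilon_A$ restricts (2.1) to trial fields of level at most $n$. The choice $m=\varepsilon_H$ gives a functional that lies below the exact energy. Therefore
$$F_n(\varepsilon_H)\le\varepsilon_e\le F_n(\varepsilon_A),\tag{3.6}$$
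and for the same reasons these bounds tighten as $n$ increases.

### C. Change of volume fraction

Let $T_\rho$ multiply level $k$ by $\rho^k$. For every $\rho>0$ it is a bijection of $e+\mathcal E_n$ and of $e+\mathcal J_n$. Between two volume fractions it is the directed noise operator of Boolean analysis [20].

For $f<f'$ and $\rho=(x/x')^{1/2}$, we claim that
$$W_n(T_\rho E;f)\le W_n(E;f'),\qquad W_n'(T_\rho J;f')\le W_n'(J;f).\tag{3.7}$$

Since $\rho<1$, the first inequality follows from $w(a,\rho b;f)\le w(a,b;f')$. To check this, let $v_1=a-\sqrt{x'}\,b$ and $v_2=a+b/\sqrt{x'}$ be the two phase values at $f'$. For $(a,\rho b)$ at $f$, the phase-2 value is again $v_2$. The mean $a$ is unchanged, so the phase-1 value $v$ satisfies
$$(1-f)v=(1-f')v_1+(f'-f)v_2.$$
By convexity, $(1-f)\|v\|^2\le(1-f')\|v_1\|^2+(f'-f)\|v_2\|^2$. Multiply by $\varepsilon_1$, add $f\varepsilon_2\|v_2\|^2$, and use $\varepsilon_1\le\varepsilon_2$.

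The second inequality is the first with the phases interchanged, since $1/\varepsilon_1\ge1/\varepsilon_2$. In particular, $F_n$ and $\varepsilon_e$ are nondecreasing in $f$.

## IV. EFFECTIVE-MEDIUM CONDITIONS

### A. Self-consistency and the physical branch

The $n$-body estimate $m_n$ is defined by requiring the terminal medium to be the effective one:
$$m_n=F_n(m_n).\tag{4.1}$$

The trial fields $E=e$ and $J=e$ give $\varepsilon_H\le F_n\le\varepsilon_A$. By (3.5a), $F_n$ is concave and nondecreasing. Because $W_n\ge\varepsilon_H\|a_0\|^2\ge\varepsilon_H$, the ratio $F_n(m)/m$ is strictly decreasing.

Hence (4.1) has *exactly one positive solution*, and the iteration $m\mapsto F_n(m)$ converges to it monotonically. It lies between the two bounds (3.6), whose difference is therefore an error bar. It is nondecreasing in $f$.

At the solution, the minimizer of (3.5a) has $\partial F_n/\partial m=\|a_n\|^2<1$. The implicit function theorem then makes $m_n$ real-analytic in $f$.

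Inserting (4.1) in (3.5) turns self-consistency into two variational principles:
$$m_n=\min_{\substack{E\in e+\mathcal E_n\\ \|a_n\|<1}}\frac{W_n(E)}{1-\|a_n\|^2},\qquad\frac1{m_n}=\min_{\substack{J\in e+\mathcal J_n\\ \|a_n\|<1}}\frac{W_n'(J)}{1-\|a_n\|^2}.\tag{4.2}$$

Appendix A shows that $m_n$ extends analytically to all complex $\varepsilon_2/\varepsilon_1\notin(-\infty,0]$. It also shows that $\operatorname{Im}m_n>0$ when $\operatorname{Im}\varepsilon_1$ and $\operatorname{Im}\varepsilon_2$ are positive. The theory thus has no unphysical resonance at any order.

For $d=2$, the bond network, checkerboard and pixel array are self-dual. Rotation of the fields by a right angle (onto the dual lattice, for bonds) respects the splitting (3.2) and exchanges $\mathcal E$ with $\mathcal J$. By (3.5), every $m_n$ then obeys the exact duality relation
$$m_n(\varepsilon_1,\varepsilon_2)\,m_n(1/\varepsilon_1,1/\varepsilon_2)=1.$$

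### B. One-body and two-body theories

The top level can be eliminated explicitly. For $|X|=n$, let $v_X(c)=E_{X\setminus c}(c)$ on $X$, and let $\Gamma_X$ be the restriction of $\Gamma$ to $X$. The terms of (3.5a) that contain $E_X$ are
$$m\|E_X\|^2+(\tilde\varepsilon-m)\|E_X|_X\|^2+2\beta(v_X,E_X).$$
Diagonalizing $\Gamma_X$, their minimum over gradients is
$$-\beta^2\big(v_X,\tau(\Gamma_X)v_X\big),\qquad\tau(\lambda)=\frac{\lambda}{m+(\tilde\varepsilon-m)\lambda}.\tag{4.3}$$

For $n=1$ on the bond network or the pixel array, $\Gamma_X=1/d$, so that
$$F_1(m)=\varepsilon_A-\frac{\beta^2}{\tilde\varepsilon+(d-1)m}.$$
Equation (4.1) becomes $(d-1)m^2+[\tilde\varepsilon-(d-1)\varepsilon_A]m=\varepsilon_1\varepsilon_2$, which is the BL equation.

For $n=2$ on the bond network, put $u_c=E_{\{c\}}$ and $\tau^\pm_{cc'}=\tau\big(1/d\pm\Gamma(c,c')\big)$. Then
$$\begin{aligned}F_2(m)=\varepsilon_A+\min_u\sum_{c}\Big\{&2\beta\,e(c)u_c(c)+\tilde\varepsilon\,u_c(c)^2\\&+\sum_{c'\ne c}\Big[\varepsilon_Au_c(c')^2-\frac{\beta^2}4\sum_\pm\tau^\pm_{cc'}\big(u_c(c')\pm u_{c'}(c)\big)^2\Big]\Big\},\end{aligned}\tag{4.4}$$
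where $c$ runs over the $d$ bonds of one period and each $u_c$ is a gradient. This is one nonrandom linear problem on the lattice, whose only geometrical input is the lattice Green function. It is the parameter-free counterpart of the two-body theory of [3].

### C. Accuracy at given contrast

We now prove (1.1). Let $r=(\sqrt\Lambda-1)/(\sqrt\Lambda+1)$, where $\Lambda=\varepsilon_A/\varepsilon_H$.

Let $(a_k,b_k)$ be the components of the exact field $E$, and define
$$\Phi_k=(a_k,\varepsilon_Aa_k+\beta b_k).$$
Level 0 of $\varepsilon E$ is divergence-free with mean $\varepsilon_ee$, so $\Phi_0=\varepsilon_e$. Levels $k+1$ of $E$ and of $\varepsilon E$ are orthogonal, which gives
$$\Phi_{k+1}=-(b_k,\beta a_k+\tilde\varepsilon b_k).$$
Therefore $w(a_k,b_k)=\Phi_k-\Phi_{k+1}$. Since $\Phi_k\to0$, we have $\Phi_n=\sum_{k\ge n}w(a_k,b_k)$.

Next,
$$r\Phi_k-\Phi_{k+1}=r\varepsilon_A\|a_k\|^2+(1+r)\beta(a_k,b_k)+\tilde\varepsilon\|b_k\|^2.$$
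This is nonnegative, because
$$\frac{4r}{(1+r)^2}=1-\frac1\Lambda=\frac{\beta^2}{\varepsilon_A\tilde\varepsilon}.$$
Thus $\Phi_n\le r^n\varepsilon_e$.

Use the truncated exact field in (3.5a). By (3.4), $\|a_n\|^2\le\Phi_n/\varepsilon_H$. Since $m_n\le\varepsilon_A$,
$$m_n\le\varepsilon_e-\Phi_n+m_n\Phi_n/\varepsilon_H\le\varepsilon_e\big[1+(\Lambda-1)r^n\big].$$
The substitution $\varepsilon\to1/\varepsilon$, $\mathcal E\to\mathcal J$ leaves $\Lambda$ unchanged. It gives the same inequality between $1/m_n$ and $1/\varepsilon_e$, and (1.1) follows.

Now $\Lambda-1=\beta^2/(\varepsilon_1\varepsilon_2)$ and $r\le(\Lambda-1)/4$. Consequently
$$\Big|\ln\frac{m_n}{\varepsilon_e}\Big|\le4\left[\frac{f(1-f)(\varepsilon_2-\varepsilon_1)^2}{4\varepsilon_1\varepsilon_2}\right]^{n+1}.\tag{4.5}$$
The theory is therefore exact through orders $f^n$ and $(1-f)^n$ at every finite contrast, and through order $(\varepsilon_2-\varepsilon_1)^{2n+1}$ at every $f$.

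In particular, $m_2$ yields through (2.2) the exact values and slopes of $\ell_e$ at $f=0$ and $f=1$. Those slopes had to be imposed from the data in [3].

### D. High contrast

Bound (1.1) is useful only when $n$ exceeds $\sqrt\Lambda$. The comparison (3.7) gives a much better result at high contrast. For any $f_-<f<f_+$, we claim that
$$\frac1{m_n(f)}\ge\frac1{\varepsilon_e(f_+)}-\frac1{\varepsilon_1}\Big(\frac x{x_+}\Big)^n,\qquad m_n(f)\ge\varepsilon_e(f_-)-\varepsilon_2\Big(\frac{x_-}x\Big)^n.\tag{4.6}$$

The exact field at $f_+$ satisfies $\|E\|^2\le\varepsilon_e(f_+)/\varepsilon_1$. Truncate it, apply $T_\rho$ with $\rho^2=x/x_+$, and insert the result in (3.5a). By (3.7),
$$m_n\le\varepsilon_e(f_+)+m_n\,(x/x_+)^n\,\varepsilon_e(f_+)/\varepsilon_1,$$
which is the first inequality. The second follows in the same way from the exact current at $f_-$ and (3.5b).

For $0<\eta<1$, choose $(x_+/x)^n=(x/x_-)^n=\varepsilon_2/(\eta\varepsilon_1)$. Since $df/d\ln x\le1/4$ and $\varepsilon_1\le\varepsilon_e\le\varepsilon_2$, we obtain
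$$(1-\eta)\,\varepsilon_e(f-\delta)\le m_n(f)\le\frac{\varepsilon_e(f+\delta)}{1-\eta},\qquad\delta=\frac1{4n}\ln\frac{\varepsilon_2}{\eta\,\varepsilon_1}.\tag{4.7}$$
Here $\varepsilon_e$ is continued as a constant outside $[0,1]$. Thus an order $n$ that is *logarithmic* in the contrast reproduces the whole curve $\varepsilon_e(f)$, including the critical region, to a prescribed resolution in $f$.

Define $S_n$ and $\sigma_n$ from $m_n$ as in (2.3). These limits are monotone by (4.2). For every $f$,
$$S_n(f)\to S(f),\qquad\sigma_n(f)\to\sigma(f)\qquad(n\to\infty).\tag{4.8}$$
Indeed, $S_n\ge m_n$ at any finite $\varepsilon_2$, so (1.1) gives $\liminf S_n\ge S$. If $S<\infty$, truncate its minimizer. The phase-2 terms of (3.3) vanish, so $W_n\le S$ for all $\varepsilon_2$. Then (4.2) gives $S_n\le S/(1-\|a_n\|^2)$ for large $n$, and $\|a_n\|\to0$. The argument for $1/\sigma_n$ is the same, with currents.

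Monotone functions that converge pointwise on a closed interval to a continuous limit converge uniformly. Apply this in the variable $\varepsilon_1/\varepsilon_2\in[0,1]$, to $m_n/\varepsilon_1$ if $S<\infty$ and to $m_n/\varepsilon_2$ if $\sigma>0$. In either case $m_n/\varepsilon_e\to1$ *uniformly in the contrast*. By (2.4), this covers every $f\ne p_c$ on both networks.

### E. Percolation thresholds

Introduce two sequences that depend on neither $f$ nor the permittivities:
$$\begin{aligned}\kappa_n&=\inf\{\|a_n\|^2:\ E\in e+\mathcal E_n,\ b_k=-a_k\text{ for }k<n\},\\ \kappa_n'&=\inf\{\|a_n\|^2:\ J\in e+\mathcal J_n,\ b_k=a_k\text{ for }k<n\},\end{aligned}\tag{4.9}$$
with $\kappa_0=\kappa_0'=1$. They determine the thresholds of the $n$th theory exactly:
$$S_n(f)<\infty\iff\kappa_nx^n<1,\qquad\sigma_n(f)>0\iff\kappa_n'x^{-n}<1.\tag{4.10}$$

To see this, note that the phase-2 terms of $W_n$ vanish if and only if $b_k=-\sqrt x\,a_k$ for $k<n$. The map $T_{\sqrt x}$ carries the first constraint in (4.9) bijectively onto this one. The infimum of $\|a_n\|^2$ under it is therefore $\kappa_nx^n$. If this number is below 1, then (4.2) bounds $m_n$ independently of $\varepsilon_2$.

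Conversely, let $S_n<\infty$. The minimizers of (3.5a) satisfy $W_n+m_n\|a_n\|^2=m_n\le S_n$, so they remain bounded as $\varepsilon_2\to\infty$. A weak limit point obeys $b_k=-\sqrt x\,a_k$ and $W_n+S_n\|a_n\|^2\le S_n$. Since $W_n\ge1$, it has $\|a_n\|<1$. The second equivalence is proved in the same way, with currents and $T_{1/\sqrt x}$.

For $E$ and $J$ admissible in (4.9), the paired components cancel in the scalar product. Hence $1=(E,J)=(a_n(E),a_n(J))$. Whenever both constants are finite, it follows that
$$\kappa_n\kappa_n'\ge1.\tag{4.11}$$

The link with the exact problem is
$$\sum_{n\ge0}\kappa_nx^n\le(1-f)S(f),\qquad\sum_{n\ge0}\kappa_n'x^{-n}\le\frac f{\sigma(f)}.\tag{4.12}$$
Indeed, the minimizer for $S$ has $b_k=-\sqrt x\,a_k$ for all $k$, so that $(1-f)S=\sum_n\|a_n\|^2$. Its truncation at level $n$ obeys the constraint, whence $\|a_n\|^2\ge\kappa_nx^n$. The minimizer for $1/\sigma$ gives the second inequality in the same way.

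We now specialize to the bond and site networks. By (2.4) and (4.12), all $\kappa_n$ and $\kappa_n'$ are finite, and by (4.11) they are positive. Appendix B shows that (4.11) is then an equality. The two transitions in (4.10) therefore occur at the same point,
$$f_n=\frac1{1+\kappa_n^{1/n}}.\tag{4.13}$$
For bonds, $\kappa_1=d-1$ returns the BL value $1/d$. For bonds in $d=2$, self-duality gives $\kappa_n=\kappa_n'=1$, so $f_n=1/2$ at every order.

Let $x_n=f_n/(1-f_n)$, and take any $f<p_c<f'$. Keeping a single term in each sum (4.12) gives
$$x\,S(f)^{-1/n}\le x_n\le x'\,\sigma(f')^{-1/n}.\tag{4.14}$$
Let $n\to\infty$, using (2.4), and then let $f$ and $f'$ tend to $p_c$. We conclude that
$$\boxed{\ \lim_{n\to\infty}f_n=p_c,\qquad\lim_{n\to\infty}\kappa_n^{1/n}=\frac{1-p_c}{p_c}\ }\tag{4.15}$$
for bond and site percolation in every dimension $d\ge2$.

A rate follows if $S$ and $1/\sigma$ grow at most as powers of $1/|f-p_c|$. Taking $f=p_c-1/n$ and $f'=p_c+1/n$ in (4.14) then gives $f_n-p_c=O(\ln n/n)$. This hypothesis is generally expected, and it is a theorem for bonds in $d\ge11$. There $\sigma\asymp(f-p_c)^3$ [21]. Also, the second moment of the cluster size is $O((p_c-f)^{-3})$ [22], which bounds $S$ by Sec. II B.

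Finally, (4.11), (4.12) and the Cauchy–Schwarz inequality give, for $f<p_c<f'$,
$$\sum_{n\ge0}(x/x')^{n/2}\le\big[(1-f)f'S(f)/\sigma(f')\big]^{1/2}.$$
Summing the series,
$$\frac{\sigma(f')}{S(f)}\le\Big[\sqrt{f'(1-f)}-\sqrt{f(1-f')}\Big]^2.\tag{4.16}$$
The right-hand side is $O((f'-f)^2)$. If the exact system has critical exponents, $S\sim(p_c-f)^{-s}$ and $\sigma\sim(f'-p_c)^t$, they therefore satisfy $s+t\ge2$. The effective-medium values $s=t=1$ saturate this inequality.

## V. CONCLUDING DISCUSSION

The four adjustable parameters of [3] have been replaced by the order $n$ of a convergent approximation. At $n=2$, the theory has the exact second-order terms in both dilute limits, is exact to fifth order in the contrast, and always has a physical branch. As $n$ grows, it converges at all contrasts. On networks its threshold tends to the true one, including the planar site threshold that was beyond the reach of [3].

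The threshold results rest on one observation. In the basis (3.1), the differential constraints do not involve $f$, and the infinite-contrast constraints involve it only through a rescaling of the levels. The threshold condition at order $n$ thus reduces to the single monomial $\kappa_nx^n$.

Some limitations should be stated. No numerical evaluation was made, and we do not claim that $m_2$ follows the simulations of [3] more closely than a four-parameter fit does. The cost of the theory grows rapidly with $n$, since the unknowns are indexed by sets of $n-1$ cells. No claim is made that a finite order has the true critical exponents. The cells must be independent and periodically arranged.

For checkerboards and pixel arrays, Eqs. (1.1), (4.7) and (4.8) hold, but (4.15) has been proved only for networks. In particular, the double threshold of the checkerboard is recovered in the limits (4.8), and we do not assert that it appears at finite $n$.

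## APPENDIX A: COMPLEX PERMITTIVITIES

If $\varepsilon_2/\varepsilon_1\notin(-\infty,0]$, both permittivities lie in an open half-plane whose boundary passes through the origin. Since $F_n$ is homogeneous of degree one in $(\varepsilon_1,\varepsilon_2,m)$, we may take this to be the right half-plane $\mathbb P$.

On the complexified $\mathcal H_n$, the truncated permittivity is $\mathsf A=\varepsilon_1P_1+\varepsilon_2P_2+mP_0$. The $P_i$ are complementary orthogonal projectors, and $P_0$ selects $a_n$.

For $m\in\mathbb P$, the Lax–Milgram theorem gives a unique $E\in e+\mathcal E_n$ with $\mathsf AE\in\mathcal U\oplus\mathcal J_n$. It depends analytically on the three permittivities, and $F_n=(e,\mathsf AE)=(E,\mathsf AE)$. The current $J=\mathsf AE/F_n$ belongs to $e+\mathcal J_n$ and satisfies $(J,\mathsf A^{-1}J)=1/F_n$.

Both $(P_1+P_2)E$ and $(P_1+P_2)J$ have mean $e$, hence norm at least 1. Therefore
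$$\operatorname{Re}F_n\ge\min_i\operatorname{Re}\varepsilon_i,\qquad\operatorname{Re}(1/F_n)\ge\min_i\operatorname{Re}(1/\varepsilon_i).$$
These inequalities confine $F_n(\mathbb P)$ to a compact subset of $\mathbb P$, locally uniformly in $(\varepsilon_1,\varepsilon_2)$.

By the Schwarz–Pick lemma, $F_n$ is a strict contraction of $\mathbb P$ in the hyperbolic metric. It has a unique fixed point, to which all iterations converge. The iterates started at $m=\varepsilon_1$ are analytic and locally bounded, so their limit is analytic. They do not depend on the half-plane chosen, so the limit is single-valued. Choosing the upper half-plane gives $\operatorname{Im}m_n>0$.

## APPENDIX B: EQUALITY OF THE TWO THRESHOLDS ON NETWORKS

We prove that $\kappa_n'\le1/\kappa_n$. Let $LE=(a_k+b_k)_{k<n}$, that is,
$$(LE)_X(c)=E_X(c)+E_{X\setminus c}(c),\qquad c\in X,\quad1\le|X|\le n.$$

**Local extension.** Let $v$ be the restriction of some gradient to a set $X$ of $k$ cells. Then $v$ extends to a square-summable gradient of norm at most $C_k\|v\|$, with $C_k$ independent of $X$. Indeed, on each connected component of $X$, shift the potential so that it vanishes at one node, and set it to zero at all nodes outside $X$. The result is $O(\sqrt k\,\|v\|)$ on $O(k)$ nodes of bounded degree. We always select the extension of least norm, which is translation-covariant.

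**Closed range.** Given $E\in\mathcal E_n$, we construct $E'\in\mathcal E_n$ with $LE'=LE$ and $\|E'\|\le C\|LE\|$, where $C$ depends only on $n$ and the lattice.

Set $E'_\emptyset=0$. Suppose that $E'$ has been defined below level $k$, and that $D=E-E'$ satisfies $LD=0$ there. For $|X|=k$ and $c\in X$, the required value is
$$E'_X(c)=(LE)_X(c)-E'_{X\setminus c}(c)=E_X(c)+D_{X\setminus c}(c).\tag{B1}$$
In the sum $\sum_{Y\subsetneq X}D_Y(c)$, the terms $Y$ and $Y\cup c$ cancel in pairs, leaving only $D_{X\setminus c}(c)$. Thus (B1) is the restriction to $X$ of the gradient $E_X+\sum_{Y\subsetneq X}D_Y$.

Extend it as above, and sum the squared norms over translation classes of $X$. By the first expression in (B1), level $k$ of $E'$ has norm at most $C_k(\|LE\|+\|a_{k-1}(E')\|)$. Induction on $k$ completes the construction. Hence $L$ has closed range on $\mathcal E_n$.

**Construction of a current.** Let $\alpha$ be the element of least norm in the closure of the affine set $\{a_n(E):E\in e+\mathcal E_n,\ LE=0\}$. Then $(\alpha,a_n(E))=\|\alpha\|^2=\kappa_n$ for every such $E$.

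The functional $E\mapsto(\alpha,a_n(E))$ on $\mathcal E_n$ therefore vanishes on the kernel of $L$. As the range of $L$ is closed, this functional equals $-(y,LE)$ for some $y=(y_k)_{k<n}$.

Define $J$ by $a_k(J)=b_k(J)=y_k$ for $k<n$, and $a_n(J)=\alpha$. Then $(J,E)=(y,LE)+(\alpha,a_n(E))$ vanishes on $\mathcal E_n$, so $J\in\mathcal U\oplus\mathcal J_n$. Evaluating the same expression on a field admissible in (4.9) gives $(J,e)=\kappa_n$.

Average $J$ over the lattice reflections that fix $e$. This makes its mean equal to $\kappa_ne$, preserves $a_k=b_k$, and does not increase $\|a_n\|$. Dividing by $\kappa_n$ gives a current admissible in (4.9) with $\|a_n\|^2\le1/\kappa_n$. Together with (4.11), this proves $\kappa_n\kappa_n'=1$.
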